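\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{\bf Spin localization and spin gap in the one-dimensional
Penson-Kolb-Hubbard model: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pairing in the Hubbard chain with pair hopping ($t,U,W$) is studied without
approximation. An exact inequality bounds the spin twist amplitude $z$ from
below by the inverse compressibility. This amplitude vanishes for free
electrons and is the usual order parameter of the spin-gapped phase. In the
Penson-Kolb model ($U=0$), its average over the chemical potential stays
positive as the length tends to infinity, for every $W<0$. For small
$U,W\le0$ the same holds in any fixed interval of chemical potentials inside
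the band, with a lower bound proportional to $|U+2W|$. In this sense pairing
has no threshold. A spin gap is proved at all densities and for both signs
of $W$ when $2|W|/\pi-U/2>2(1+\sqrt2)t$. At weak coupling we prove only the
bound on $z$, which is weaker than a gap.
\end{abstract}

\section{Introduction}

Chains with local electron pairs are a simple setting in which to ask how
strong a pairing interaction must be before it changes the ground state. The
question is delicate in one dimension, where a weak attraction is only
marginally relevant: its effects appear at lengths that neither finite-order
perturbation theory nor numerical work can reach.

We consider the Penson-Kolb-Hubbard (PKH) Hamiltonian on $L$ sites,
\begin{equation}
\begin{split}
H={}&-t\sum_{x,\sigma}\bigl(c^\dagger_{x+1,\sigma}c_{x,\sigma}+H.c.\bigr)
+\frac U2\sum_x(n_x-1)^2\\
&+W\sum_x\bigl(c^\dagger_{x\up}c^\dagger_{x\dn}c_{x+1,\dn}c_{x+1,\up}+H.c.\bigr),
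\end{split}
\end{equation}
with $t>0$ and $n_x=n_{x\up}+n_{x\dn}$. The on-site term differs from
$U\sum_x n_{x\up}n_{x\dn}$ by a constant and a shift of the chemical
potential. The case $W=0$ is solved by Bethe ansatz \cite{LW}, and $U=0$ is
the Penson-Kolb (PK) model \cite{PK}.

Small half-filled PK chains suggested that pairing sets in only at
$W\simeq-1.4t$ \cite{PK,HD}. Renormalization-group arguments put the
transition at $W=0$ \cite{AM}. Density-matrix renormalization supports this,
although it did not resolve the range $|W|<t$ \cite{SA}. Belkasri and Buzatu
\cite{BB} treated all densities with an approximate Bethe-Salpeter equation
and found no threshold; for $U=0$ their method is confined to
$|W|\sin k_F<\pi t$. Later studies agree on the absence of a threshold
\cite{BC,Jap} and find an $\eta$-paired phase for $W\gtrsim1.8t$
\cite{BJ,Jap}. All these conclusions rest on approximations or on
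extrapolation in $L$. The closest rigorous result known to us is Grover's
spin gap for $W=0$ and strong attraction \cite{Grover}. We know of no proof
of a paired phase for $U=0$ and $t\ne0$.

We detect pairing by the ground-state twist amplitude on a ring,
\begin{equation}
z=\langle e^{2i\Theta}\rangle,\qquad
\Theta=\frac\pi L\sum_{x=1}^L x\,(n_{x\up}-n_{x\dn}).
\end{equation}
It is the spin version of the localization amplitude of Resta and Sorella
\cite{RS,NV}, built from the twist of Lieb, Schultz and Mattis \cite{LSM}. It
is exactly zero for free electrons. Field theory and numerical work show that
it tends to zero in a Luttinger liquid with gapless spin, and to modulus one
when there is a spin gap \cite{NV,Kob,YT}; see \cite{CSY} for a proof in
gapped chains. Our proofs do not use these facts.

In Sec.~2 we bound $z$ by a triplet energy, and the triplet energy by the
inverse compressibility. The sum of the latter over particle numbers depends
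only on bulk energies, which can be estimated uniformly in $L$. This gives
Theorem~1 for every $W<0$ in the PK model, and Theorem~2 for the weakly
coupled PKH model. Theorem~3 gives the gap at strong coupling.

Lemma~1 is Lieb's spin-reflection argument \cite{Lieb} with its remainder
retained. Related uses of that argument are the susceptibility bounds of Kubo
and Kishi \cite{KK}, Tian's comparison of charge and spin gaps \cite{Tian},
and Fauseweh's analysis of low-energy states \cite{Fau}. Theorem~3 builds on
the loop expansion of \cite{Grover}. To our knowledge, Lemma~2 and its
combination with the sum over particle numbers are new.

\section{Twist amplitude and triplet energy}

Until Theorem~3 we assume
\[
g=-W\ge0,\qquad u=-U\ge0,\qquad \kappa=u+2g=|U+2W| .
\]
Take a ring of $L\ge3$ sites with $N$ electrons of each spin and the
closed-shell boundary condition $c_{L+1,\sigma}=(-1)^{N-1}c_{1,\sigma}$. Use
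the occupation basis, with all up-spin operators placed before the down-spin
ones. Every single hop then has matrix element $-t$ and every pair hop $-g$.
By the Perron-Frobenius theorem the ground state $\psi_N$ is unique and has
positive components. Let $F_N$ be its energy and $z_N$ its twist amplitude.

For $1\le N\le L-1$, let $F_N+G_N$ be the lowest energy with $N+1$ up and
$N-1$ down electrons. Here the boundary sign is the opposite one, which is the
closed-shell choice for $N\pm1$. For free electrons
\begin{equation}
F^0_N=-4tS_N,\qquad S_N=\frac{\sin(\pi N/L)}{\sin(\pi/L)},
\end{equation}
and $G_N$ equals
\begin{equation}
\tau_N=\tfrac12\bigl(F^0_{N+1}+F^0_{N-1}\bigr)-F^0_N
=4tS_N\Bigl(1-\cos\frac\pi L\Bigr).
\end{equation}
For large $L$, $\tau_N\simeq\pi v_F/L$ with $v_F=2t\sin(\pi N/L)$.

A chemical potential $\mu$ selects the value $N(\mu)$ that minimizes
$F_N-2\mu N$. It is unique except for finitely many $\mu$, and we write
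$z(\mu)=z_{N(\mu)}$. Let $f_N$, $0\le N\le L$, be the greatest convex minorant
of $F_N$, and put
\begin{equation}
\omega_N=\tfrac12(f_{N+1}+f_{N-1})-f_N\ge0,\qquad
\mu_N=\tfrac14(f_{N+1}-f_{N-1}).
\end{equation}
The value $N$ is selected on an interval of $\mu$ of length $\omega_N$ centred
at $\mu_N$. Every selected $N$ satisfies $f_N=F_N$.

\begin{lemma}
The state $\psi_N$ is a singlet and $z_N\ge0$. If $1\le N\le L-1$ and
$f_N=F_N$, then $G_N\ge\omega_N+d_N$, where
\begin{equation}
d_N=\frac1L\left[2u+g\min\left\{4,\
\frac{(|\mu_N|-\kappa)_+^2}{(t+g)^2}\right\}\right].
\label{d}
\end{equation}
\end{lemma}

\begin{proof}
Write a normalized state as a matrix $X$, with rows labelled by up-spin and
columns by down-spin configurations. For spinless fermions let
$A_x=c^\dagger_{x+1}c_x$, $m_x=c^\dagger_xc_x-\frac12$ and
$K=-t\sum_x(A_x+A_x^\dagger)$. These matrices are real. A pair hop is the
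product of an up-spin hop and a down-spin hop, so the energy is
\[
\begin{split}
\cE(X)={}&\Tr(X^\dagger KX)+\Tr(XKX^\dagger)
-2g\sum_x\operatorname{Re}\Tr(X^\dagger A_xXA_x^\dagger)\\
&-u\sum_x\Tr(X^\dagger m_xXm_x)-\frac{uL}4 .
\end{split}
\]
Let $X=\sum_is_i|\alpha_i\rangle\langle\beta_i|$ be a singular-value
decomposition. The matrices $P=(XX^\dagger)^{1/2}$ and $Q=(X^\dagger X)^{1/2}$
represent normalized states with equal numbers of up and down electrons. For
an operator $O$ define
\[
O^P_{ij}=\sqrt{s_is_j}\,\langle\alpha_i|O|\alpha_j\rangle,\qquad
O^Q_{ij}=\sqrt{s_is_j}\,\langle\beta_i|O|\beta_j\rangle .
\]
In the Hilbert-Schmidt scalar product,
$\Tr(X^\dagger OXO^\dagger)=\langle O^Q,O^P\rangle$ and
$\Tr(POPO^\dagger)=\|O^P\|^2$, and likewise for $Q$. Completing the squares
gives the identity
\begin{equation}
\cE(X)=\tfrac12[\cE(P)+\cE(Q)]+gD_A+\tfrac u2D_m ,
\label{id}
\end{equation}
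where $D_A=\sum_x\|A_x^P-A_x^Q\|^2$ and $D_m=\sum_x\|m_x^P-m_x^Q\|^2$.

First let $X$ represent $\psi_N$. By (\ref{id}), $P$ is also a ground state,
so $X=P$ is positive semidefinite. Thus $\Tr X>0$, which means that $\psi_N$
overlaps a state with only empty and doubly occupied sites. Being
nondegenerate, $\psi_N$ is a singlet. With
$V=\exp(2\pi i\sum_x x\,c^\dagger_xc_x/L)$ we also have
$z_N=\Tr(PVPV^\dagger)\ge0$.

Next let $X$ be the state that defines $G_N$. The numbers
$p_+=\cE(P)-f_{N+1}$ and $p_-=\cE(Q)-f_{N-1}$ are nonnegative, and (\ref{id})
becomes
\begin{equation}
G_N-\omega_N=\tfrac12(p_++p_-)+gD_A+\tfrac u2D_m .
\label{rem}
\end{equation}
The matrix $s=\operatorname{diag}(s_i)$ has norm one, and
$\langle s,O^P\rangle=\Tr(P^2O)$. The particle numbers of $P$ and $Q$ differ
by two per spin, so $\sum_x\langle s,m_x^P-m_x^Q\rangle=2$. The Schwarz
inequality gives $D_m\ge4/L$.

To bound $D_A$, write
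\[
\cE(P)=-4t\sum_x\operatorname{Re}\langle s,A_x^P\rangle
-2g\sum_x\|A_x^P\|^2-u\sum_x\|m_x^P\|^2-\frac{uL}4
\]
and subtract the same formula for $Q$. We have $\|A_x^{P}\|\le1$ and
$\|m_x^{P}\|\le\frac12$, and likewise for $Q$. Since
$\cE(P)-\cE(Q)=4\mu_N+p_+-p_-$, we obtain
\[
4|\mu_N|\le p_++p_-+4(t+g)\sqrt{LD_A}+u\sqrt{LD_m}.
\]
If (\ref{rem}) is at least $2\kappa/L$, the lemma holds because
$d_N\le2\kappa/L$. Otherwise $p_++p_-\le4\kappa/L\le2\kappa$ and
$u\sqrt{LD_m}\le2\sqrt{u\kappa}\le2\kappa$. Hence
$\sqrt{LD_A}\ge(|\mu_N|-\kappa)/(t+g)$, and (\ref{rem}) gives the claim.
\end{proof}

\begin{lemma}
For $1\le N\le L-1$,
\begin{equation}
(1-z_N)\,G_N\le(1+z_N)\,\tau_N .
\label{twist}
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\psi_N$. Let $H'$ be $H$ with the opposite boundary sign, and let
$T$ and $T'$ be the single-hopping parts of $H$ and $H'$. Put
$\phi=(\sin\Theta)\psi$ and $\chi=(\cos\Theta)\psi$, so that
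$\|\phi\|^2=(1-z_N)/2$ and $\|\chi\|^2=(1+z_N)/2$.

A spin rotation by $\pi$ about the $y$ axis fixes every singlet and reverses
$\Theta$. Therefore $\phi$ is orthogonal to all singlets. The Hamiltonian $H'$
is rotation invariant, and each multiplet with $S\ge1$ has a member with
$S^z=1$. Hence
\begin{equation}
\langle\phi|H'-F_N|\phi\rangle\ge\tfrac12(1-z_N)\,G_N .
\label{lower}
\end{equation}

Pair hops leave $\Theta$ unchanged and are the same in $H$ and $H'$. A single
hop $C\to C'$ between configurations changes $\Theta$ by $\theta=\pm\pi/L$. On
the bond $(L,1)$ there is a further change by $\pm\pi$, and its effect on the
sine or cosine cancels the opposite sign of that hop in $H'$. Using
$H\psi=F_N\psi$ and then symmetrizing in $C$ and $C'$, we find
\[
\begin{split}
\langle\phi|H'-F_N|\phi\rangle
&=t\sum_{C\to C'}\psi(C)\psi(C')\sin\Theta\,[\sin\Theta-\sin(\Theta+\theta)]\\
&=\frac t2\sum_{C\to C'}\psi(C)\psi(C')\,[\sin\Theta-\sin(\Theta+\theta)]^2 .
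\end{split}
\]
The sums run over ordered single hops, and $\Theta=\Theta(C)$. With
$\lambda=\sin^2(\pi/2L)$, the last square equals
$4\lambda[\cos\Theta\cos(\Theta+\theta)+\lambda]$. Therefore
\[
\langle\phi|H'-F_N|\phi\rangle
=2\lambda\bigl[\langle\chi|{-T'}|\chi\rangle
+\lambda\langle\psi|{-T}|\psi\rangle\bigr].
\]
Filling the lowest one-particle levels gives $-T\le4tS_N$ and
$-T'\le4tS_N\cos(\pi/L)$. Since $8\lambda tS_N=\tau_N$, the right-hand side is
at most $\frac12\tau_N[1+z_N\cos(\pi/L)]$. Together with (\ref{lower}) and
$z_N\ge0$, this proves (\ref{twist}).
\end{proof}

Free electrons saturate (\ref{twist}). Any excess of $G_N$ over its free value
thus forces $z_N>0$, and a gap that is uniform in $L$ forces $z_N\to1$. For
each selected $N$ with $1\le N\le L-1$ and any $0\le d\le d_N$, the two lemmas
give
\begin{equation}
z_N\ge\frac{\omega_N+d-\tau_N}{\omega_N+d+\tau_N}.
\label{point}
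\end{equation}
If also $d\le\tau_N$, then
\begin{equation}
\omega_Nz_N\ge\frac12\Bigl(1-\frac d{\tau_N}\Bigr)(\omega_N+d-\tau_N)_+ .
\label{main}
\end{equation}
Indeed, for $\omega_N>\tau_N-d$ we have
$\omega_N/(\omega_N+d+\tau_N)\ge(\tau_N-d)/2\tau_N$. In the opposite case the
right-hand side of (\ref{main}) vanishes. This includes $\omega_N=0$, so
(\ref{main}) holds whether or not $N$ is selected. Its left-hand side is the
contribution of $N$ to $\int z\,d\mu$.

\section{Ground state of the PK model}

For $U=0$, Eq.~(\ref{main}) gives a result at every strength of the pair
hopping. The range of densities used does not depend on $W$, so the effect is
not that of isolated pairs in the dilute limit.

\begin{theorem}
Let $U=0$ and $W<0$. Let $J_L$ be the interval of chemical potentials for which
the density $n=2N(\mu)/L$ lies between $0.1$ and $1.9$. Then
$|J_L|\le4t+2|W|$ and, along even $L$,
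\begin{equation}
\liminf_{L\to\infty}\int_{J_L}z(\mu)\,d\mu\ \ge\ \frac{|W|}9 .
\end{equation}
\end{theorem}

\begin{proof}
The pair-hopping term conserves the singly occupied sites. With these fixed, it
is a principal submatrix of the hopping matrix of hard-core bosons on the ring.
For $N'$ bosons that matrix has lowest eigenvalue $-2gS_{N'}$. Take the pairs
as the bosons if $N\le L/2$, and the empty sites otherwise. Then
$N'\le\min(N,L-N)$, so $F_N\ge-(4t+2g)S_N$. This bound is convex in $N$ and
therefore holds for $f_N$ too. Using also the Fermi sea as a trial state, we
have
\begin{equation}
-2gS_N\ \le\ f_N-F_N^0\ \le\ -2gS_N^2/L .
\label{energy}
\end{equation}
Since $f_0=f_L=0$ and $S_N\le\min(N,L-N)$, all slopes of $f$ have modulus at
most $4t+2g$. This gives the bound on $|J_L|$.

Let $R=\lfloor0.45L\rfloor$ and $y_j=f_{L/2+j}-F^0_{L/2+j}$. Apply
(\ref{main}) with $d=0$ and sum by parts:
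\[
\int_{J_L}z\,d\mu\ge\frac12\sum_{|j|<R}\Bigl(1-\frac{|j|}R\Bigr)
\bigl(\omega_{L/2+j}-\tau_{L/2+j}\bigr)
=\frac{y_R+y_{-R}-2y_0}{4R}.
\]
By (\ref{energy}), the last expression is at least
$g\,(S_{L/2}^2/L-S_{L/2-R})/R$. As $L\to\infty$ this tends to
\[
\frac{1-\pi\sin(\pi/20)}{0.45\,\pi^2}\;g\ >\ \frac g9 .\qedhere
\]
\end{proof}

The mean of $z$ over $J_L$ is thus asymptotically at least
$|W|/(36t+18|W|)$. There is no interval $W_c<W<0$ on which $z$ tends to zero at
all these densities. The bound also holds beyond $|W|\sin k_F=\pi t$, where the
approximation of \cite{BB} ends.

\section{Ground state of the PKH model}

At weak coupling the window of densities can be made as narrow as we wish and
placed anywhere, in particular around half filling.

\begin{theorem}
Fix $-2t<\mu_-<\mu_+<2t$ and $0<\epsilon<1$. Let
$n_\pm=\frac2\pi\arccos(-\mu_\pm/2t)$ be the corresponding free-electron
densities. There is $\kappa_0>0$ such that, for all $U,W\le0$ with
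$0<|U+2W|\le\kappa_0$,
\begin{equation}
\liminf_{L\to\infty}\int_{\mu_-}^{\mu_+}z(\mu)\,d\mu\ \ge\
(1-\epsilon)\,\frac{|U+2W|}4\,(n_+-n_-).
\label{weak}
\end{equation}
In particular, $\limsup_{L}z(\mu)>0$ on a subset of $(\mu_-,\mu_+)$ of positive
measure.
\end{theorem}

\begin{proof}
Set $t=1$ and $\nu=N/L$. All constants below are independent of $L$, $u$ and
$g$.

We first estimate the energy. In the Fermi sea it equals
$L[e_0(\nu)+e_1(\nu)]+O(1)$, where
\[
e_0(\nu)=-\frac4\pi\sin\pi\nu,\qquad
e_1(\nu)=-\frac{2g}{\pi^2}\sin^2\pi\nu-u\bigl(\nu-\tfrac12\bigr)^2-\frac u4 .
\]
This is an upper bound on $F_N$. For a lower bound write
$c_{x\sigma}=\xi_{x\sigma}+\zeta^\dagger_{x\sigma}$, where $\xi$ annihilates
particles above the Fermi sea and $\zeta$ annihilates holes in it. Both have
norm at most one. By translation invariance, spin symmetry and number
conservation,
$\|\xi_{x\sigma}\psi_N\|^2=\|\zeta_{x\sigma}\psi_N\|^2=\rho$ for all $x$ and
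$\sigma$.

After normal ordering, the interaction is its Fermi-sea value plus $O(L)$
monomials with coefficients $O(\kappa)$. Each monomial has an annihilator on
the right or a creator on the left. The monomials therefore contribute at least
$-C\kappa L\sqrt\rho$.

At most $C(L\sqrt r+1)$ one-particle levels lie within a distance $r$ of the
Fermi energy. The kinetic energy thus exceeds $F_N^0$ by at least
$r[\rho L-C(L\sqrt r+1)]$. For $r=(\rho/2C)^2$ this is at least
$c\rho^3L-C'$, with $c>0$. Minimizing $c\rho^3-C\kappa\sqrt\rho$ over $\rho$
gives, uniformly in $N$,
\begin{equation}
F_N/L=e_0(\nu)+e_1(\nu)+O(\kappa^{6/5})+O(1/L).
\label{HF}
\end{equation}

Now restrict $\nu$ to a compact subinterval of $(0,1)$. On all of $[0,1]$,
$e_0(\nu')$ exceeds its tangent at $\nu$ by at least $c(\nu'-\nu)^2$, while
$e_1''=O(\kappa)$. For small $\kappa$, the tangent to $e_0+e_1$ at $\nu$
therefore lies below that function. Hence (\ref{HF}) holds for $f_N$ as well.

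Take $L$ large enough to absorb the term $O(1/L)$. The slopes of the convex
function $f$ lie between its difference quotients over a distance
$\kappa^{3/5}$ in $\nu$. Both ends of the $\mu$-interval belonging to $N$ are
therefore $-2\cos\pi\nu+O(\kappa^{3/5})$. By (\ref{d}),
\begin{equation}
Ld_N=2u+4g\cos^2\pi\nu+O(\kappa^{8/5}),\qquad d_N/\tau_N=O(\kappa).
\label{dweak}
\end{equation}

Choose a smooth function $0\le w\le1$ with compact support in
$(n_-/2,n_+/2)$ and $\int w\ge(1-\epsilon/2)(n_+-n_-)/2$. For small $\kappa$,
the $\mu$-intervals of all $N$ with $w(N/L)\neq0$ lie in $(\mu_-,\mu_+)$.
Equation (\ref{main}) with $d=d_N$ gives
\[
\int_{\mu_-}^{\mu_+}z\,d\mu\ \ge\ \frac{1-C\kappa}2
\sum_Nw(N/L)\,(\omega_N-\tau_N+d_N).
\]
The difference $\omega_N-\tau_N$ is half the second difference of $f_N-F_N^0$.
Move the second difference onto $w$, and use (\ref{HF}) for $f_N$ together with
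(\ref{dweak}). For large $L$ the sum becomes
\[
\int w(\nu)\Bigl[\tfrac12e_1''(\nu)+2u+4g\cos^2\pi\nu\Bigr]d\nu
+O(\kappa^{6/5}).
\]
Since $\frac12e_1''=-u-2g\cos2\pi\nu$, the bracket equals $u+2g=\kappa$ at
every density. For small $\kappa$ the error is negligible, and (\ref{weak})
follows. The last assertion follows from Fatou's lemma applied to $1-z\ge0$.
\end{proof}

The combination $U+2W$ is the one that controls the superconducting
instability in \cite{BB}. Apart from the factor $1-\epsilon$, the right-hand
side of (\ref{weak}) is the integral over $\mu$ of $|U+2W|/2\pi v_F$, the
dimensionless bare backscattering. For stronger on-site attraction no
averaging is needed. Equation (\ref{point}) with $d=2u/L$ shows that
$\liminf_L z(\mu)\ge(u-\pi t)/(u+\pi t)>0$ for $U<-\pi t$, every $W\le0$ and
every $\mu$.

We turn to the gap, and now allow $U$ and $W$ of either sign. Consider open
chains with $\mathcal H=H-\mu\sum_x(n_x-1)$, so that a singly occupied site has
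zero on-site energy. Let $E_\ell$ be the ground-state energy on $\ell$ sites.
The bond joining two chains has zero expectation in a product of states with
definite particle numbers, so $E_{\ell+\ell'}\le E_\ell+E_{\ell'}$. The energy
per site $-a=\lim E_\ell/\ell$ therefore exists, and
\begin{equation}
E_\ell\ge-a\ell\quad\text{for all }\ell,\qquad a\ge\frac{2|W|}\pi-\frac U2 .
\label{sub}
\end{equation}
For the second inequality, use as a trial state the half-filled ground state of
the pair-hopping term with no singly occupied sites. Its energy does not depend
on the sign of $W$.

\begin{theorem}
Suppose that $a>2(1+\sqrt2)t$. This holds at every $\mu$ if
$2|W|/\pi-U/2>2(1+\sqrt2)t$. On an open chain of $L$ sites, every state with
$N_\up-N_\dn=M$ satisfies
\begin{equation}
\langle\mathcal H\rangle\ge-aL+\Delta|M|,\qquad
\Delta=\sqrt{(a-2t)^2-8t^2}.
\end{equation}
Hence, in the thermodynamic limit, a Zeeman term $-hM$ with $|h|<\Delta$
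changes neither the ground-state energy per site nor the zero magnetization.
\end{theorem}

\begin{proof}
Let $|h|<\Delta$. Expand $Z=\Tr e^{-\beta(\mathcal H-hM)}$ in powers of the
single and pair hops. This gives an absolutely convergent sum over histories
that are periodic in imaginary time. Their amplitudes need not be positive.

In a history, call a maximal time interval during which a site is singly
occupied a segment. Orient it forward in time for spin up and backward for spin
down. Pair hops do not touch singly occupied sites. A single hop joins the ends
of two segments on neighbouring sites, consistently with their orientations.
The segments therefore form closed oriented loops $\gamma$. If $\ell_\up$ and
$\ell_\dn$ are the total lengths of the two kinds of segment in $\gamma$, its
winding number in time is $q_\gamma=(\ell_\up-\ell_\dn)/\beta$. We have
$M=\sum_\gamma q_\gamma$, so
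\[
e^{\beta hM}=\sum_\Gamma\ \prod_{\gamma\in\Gamma}
\bigl(e^{\beta hq_\gamma}-1\bigr),
\]
where $\Gamma$ runs over all sets of loops of the history with $q_\gamma\ne0$,
including the empty set.

Fix $\Gamma$ and sum the zero-field amplitudes of all histories that contain
it. The result is the trace of a product of two kinds of operator.

Between consecutive hops of $\Gamma$, a set $S$ of sites is frozen with
prescribed spins. The other sites form open chains and evolve under their full
Hamiltonians. By (\ref{sub}), the propagator for a time $\delta$ has norm at
most $e^{\delta a(L-|S|)}$.

At a hop of $\Gamma$ there is a projected hopping operator. If the loop keeps
its direction in time, the operator maps $(\sigma,0)\to(0,\sigma)$ and
$(\sigma,2)\to(2,\sigma)$, where $0$ and $2$ denote empty and doubly occupied
sites. Its norm is $t$. If the loop turns, the operator connects
$(\sigma,-\sigma)$ with both $(0,2)$ and $(2,0)$, and its norm is $\sqrt2\,t$.

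The trace is therefore at most
$4^Le^{\beta aL}\prod_{\gamma\in\Gamma}B(\gamma)$ in modulus. Here
$B(\gamma)=t^k2^{j/2}e^{-a(\ell_\up+\ell_\dn)}$ for a loop with $k$ hops, of
which $j$ are turns. Dropping the condition that the loops be disjoint gives
\begin{equation}
Z\le4^Le^{\beta aL}\exp\Bigl(\sum_{\gamma:\,q_\gamma\neq0}
e^{\beta|hq_\gamma|}B(\gamma)\Bigr),
\label{Z}
\end{equation}
where the sum includes the integrals over the hopping times.

Consider $q_\gamma>0$; the other case is symmetric. In (\ref{Z}) the up and
down segments then decay at the rates $a-|h|$ and $a+|h|$. Start the loop at an
upward crossing of time zero, on one of $L$ sites. The loop is determined by
the length of the piece before each hop, the spatial direction of that hop, and
the spin after it. Bound the factor from the final piece by one and integrate
the other lengths over $(0,\infty)$. The sum is then at most $L$ times the sum
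of the entries of $\sum_{k\ge0}\mathsf K^k$, where
\[
\mathsf K=2t\begin{pmatrix}a-|h|&0\\0&a+|h|\end{pmatrix}^{-1}
\begin{pmatrix}1&\sqrt2\\\sqrt2&1\end{pmatrix}.
\]
The spectral radius of $\mathsf K$ is below one when $a-|h|>2t$ and
$(a-2t)^2-h^2>8t^2$. Both conditions follow from $|h|<\Delta$. The exponent in
(\ref{Z}) is thus bounded uniformly in $\beta$. Letting $\beta\to\infty$ at
fixed $L$ gives $\mathcal H-hM\ge-aL$, and letting $h\to\pm\Delta$ proves the
inequality. The last assertion follows because $E_L/L\to-a$.
\end{proof}

The loops and the sum over their shapes are those of Grover \cite{Grover}. His
cost per unit length of a loop is the atomic excitation energy, which vanishes
in the half-filled PK model. We replace it by $a$, which includes the energy of
the mobile pairs, and we expand in sets of loops so that boundary energies do
not matter. For the PK model this proves a spin gap at every density for
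$|W|>\pi(1+\sqrt2)t\simeq7.6t$, on the $\eta$-pairing side as well as for
$W<0$. As $t\to0$ at $U=\mu=0$, the bound tends to $2|W|/\pi$, the exact $t=0$
gap found in \cite{SA}.

\section{Conclusions}

The absence of a pairing threshold, previously inferred from approximate and
numerical calculations, has been proved in the following form. For every $W<0$,
the spin twist amplitude of the PK model has a positive average over the
chemical potential as $L\to\infty$. For small $U,W\le0$, not both zero, this is
true in any fixed window inside the band, and the average is asymptotically at
least $|U+2W|/2\pi v_F$. At strong pair hopping there is a spin gap at all
densities, for both signs of $W$ and also for repulsive $U$ below an explicit
bound.

Three questions remain open. A nonzero $z$ is weaker than a spin gap, and we
have not proved a gap at weak coupling. Theorems~1 and~2 involve an average
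over $\mu$, so they reach any neighbourhood of half filling but do not isolate
the point $n=1$. Finally, Lemma~1 requires $U\le0$, which leaves out the
weak-coupling region $0<U<-2W$.

\begin{thebibliography}{99}
\bibitem{LW} E.H. Lieb and F.Y. Wu, Phys. Rev. Lett. {\bf 20}, 1445 (1968).
\bibitem{PK} K.A. Penson and M. Kolb, Phys. Rev. B {\bf 33}, 1663 (1986).
\bibitem{HD} A. Hui and S. Doniach, Phys. Rev. B {\bf 48}, 2063 (1993).
\bibitem{AM} I. Affleck and J.B. Marston, J. Phys. C {\bf 21}, 2511 (1988).
\bibitem{SA} A.E. Sikkema and I. Affleck, arXiv:cond-mat/9505006.
\bibitem{BB} A. Belkasri and F.D. Buzatu, arXiv:cond-mat/9509117.
\bibitem{BC} M. van den Bossche and M. Caffarel, arXiv:cond-mat/9609004.
\bibitem{Jap} G.I. Japaridze, A.P. Kampf, M. Sekania, P. Kakashvili and
Ph. Brune, arXiv:cond-mat/0006401.
\bibitem{BJ} G. Bouzerar and G.I. Japaridze, arXiv:cond-mat/9605161.
\bibitem{Grover} T. Grover, arXiv:2612.19847.
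\bibitem{RS} R. Resta and S. Sorella, Phys. Rev. Lett. {\bf 82}, 370 (1999).
\bibitem{NV} M. Nakamura and J. Voit, Phys. Rev. B {\bf 65}, 153110 (2002).
\bibitem{LSM} E.H. Lieb, T. Schultz and D. Mattis, Ann. Phys. {\bf 16}, 407
(1961).
\bibitem{Kob} R. Kobayashi, Y.O. Nakagawa, Y. Fukusumi and M. Oshikawa,
Phys. Rev. B {\bf 97}, 165133 (2018).
\bibitem{YT} T. Yokoyama and Y. Tada, arXiv:2602.12990.
\bibitem{CSY} H. Cheng, H. Su and Y. Yao, arXiv:2607.19694.
\bibitem{Lieb} E.H. Lieb, Phys. Rev. Lett. {\bf 62}, 1201 (1989).
\bibitem{KK} K. Kubo and T. Kishi, Phys. Rev. B {\bf 41}, 4866 (1990).
\bibitem{Tian} G.-S. Tian, Phys. Rev. B {\bf 58}, 7612 (1998).
\bibitem{Fau} B. Fauseweh, arXiv:2612.34872.
\end{thebibliography}

\end{document}
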